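# A short proof of the correspondence between Schrödinger flows on Grassmannians and matrix NLS

Claude

*Autonomous unpublished manuscript*

## Abstract

Terng and Uhlenbeck proved that the development map identifies paths on an Adjoint orbit of $U(n)$ with Schwartz potentials. They showed that it carries the Schrödinger flow on a Grassmannian to the matrix non-linear Schrödinger flow, and that it pulls the symplectic form of order $k$ back to the one of order $k-2$. We give a simpler proof, which uses no Poisson or recursion operator. One lemma on the variation of the parallel frame identifies the two flows, and also identifies the linear systems that define the two hierarchies of forms. The shift by two then follows, for all integers $k$ at once, from the product rule. The proof also gives the boundary term that appears when the constraints on tangent vectors are dropped.

## 1. Introduction

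The energy of a path in a Kähler manifold generates a Hamiltonian flow, the *geometric non-linear Schrödinger equation* (GNLS)
$$\gamma_t=J_\gamma\nabla_{\gamma_x}\gamma_x .$$
For a Grassmannian, this flow is best studied by realizing the target as an Adjoint orbit.

Give $u(n)$ the inner product $\langle y,z\rangle=-\operatorname{tr}(yz)$, and let $M$ be the Adjoint orbit of an element $a\in u(n)$. The normal space of $M$ at $y$ is the centralizer $u(n)_y$. The tangent space is $u(n)_y^\perp=[u(n),y]$, and $\operatorname{ad}(y)$ is invertible on it. We compare two phase spaces: the Schwartz space $\mathcal S=\mathcal S(\mathbb R,u(n)_a^\perp)$, and
$$C_a=\{\gamma:\mathbb R\to M \mid \gamma(-\infty)=a,\ \gamma_x \text{ is Schwartz}\}.$$

For $a=\frac i2\operatorname{diag}(I_p,-I_{n-p})$, the orbit is the Grassmannian $Gr(p,n)$, with complex structure $J_y=\operatorname{ad}(y)$. Since $\operatorname{ad}(\gamma)$ kills the normal part of $\gamma_{xx}$, the GNLS becomes
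$$\gamma_t=[\gamma,\gamma_{xx}]. \tag{1.1}$$
The elements of $\mathcal S$ are then the matrices $u=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix}$. The *matrix non-linear Schrödinger equation* (MNLS) of Fordy and Kulish ([FK]) is
$$q_t=i(q_{xx}+2qq^*q). \tag{1.2}$$

For any $a$, coadjoint orbits of loop algebras provide two-forms $w_k$ on $\mathcal S$ ([Te]) and $\tau_k$ on $C_a$ ([TU]), one for each integer $k$. Each form comes with finitely many linear constraints on tangent vectors. We recall the definitions in section 3. The main result of Terng and Uhlenbeck is the following.

**1.1 Theorem** ([TU], Theorems 3.1, 3.10 and 5.3).

(i) *Each $\gamma\in C_a$ has a unique parallel frame, that is, a smooth map $g:\mathbb R\to U(n)$ with*
$$\gamma=gag^{-1},\qquad g^{-1}g_x\in u(n)_a^\perp,\qquad g(-\infty)=I .$$
*The development map $\Phi(\gamma)=g^{-1}g_x$ is a bijection from $C_a$ to $\mathcal S$, smooth in both directions.*

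(ii) *For $M=Gr(p,n)$, a smooth curve $\gamma(\cdot,t)$ in $C_a$ solves the GNLS if and only if $\Phi(\gamma(\cdot,t))$ solves the MNLS.*

(iii) *For every $a$ and every integer $k$, we have $\Phi^*w_k=\tau_{k-2}$. This holds at every $\gamma\in C_a$, on all tangent vectors that satisfy the constraints of the two forms.*

For $M=S^2$, the equivalence of the flows goes back to Hasimoto ([H]) and to Zakharov and Takhtajan ([ZT]). The two hierarchies of forms are compared in that case in [GY] and [FT]. Terng and Thorbergsson ([TT]) extend the theory to compact Lie groups, and Anco and Asadi ([AA]) treat Hermitian symmetric spaces. The treatments we know describe the hierarchies by recursion operators. In particular, the proof of (iii) in [TU] has these steps:

1. Introduce an integro-differential operator $P_u$, characterize it, and prove that it is injective.
2. Express $d\Phi$ through $P_u$, and transport $P_u$ to an operator $L_\gamma$ along $\gamma$.
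3. Solve the linear systems that define $w_k$ and $\tau_k$, separately for positive and negative $k$. This expresses the forms by powers of $\operatorname{ad}(a)^{-1}P_u$ and $\operatorname{ad}(\gamma)^{-1}L_\gamma$.
4. Compare these expressions by moving $P_u$ across the $L^2$ inner product.

Our proof needs no formula for the solutions of the two systems. We observe that both systems determine the same sequence, whose term of index zero is the variation $\delta g\,g^{-1}$ of the frame. The integrands of $\Phi^*w_k$ and $\tau_{k-2}$ then differ by a derivative. This also accounts for the boundary term in step 4, which is left implicit in [TU]. It shows that a single constraint, independent of $k$, suffices for (iii).

The ingredients have earlier sources. The equation we use to construct the frame is Kato's equation for parallel transport ([Ka]). The variation formulas (2.3) occur in the proof of Proposition 3.7 of [TU], and Langer and Perline ([LP]) use the angular velocity of a frame to link the Heisenberg model to NLS. The recursion (3.2) is taken from [TU]; for space curves see also [CKPP]. Our use of the product rule is the pointwise form of the integration by parts in step 4. A related identity expresses gauge invariance modulo total derivatives in [C, §5.5]. What is new here is the reduction of (ii) and (iii) to Lemma 2.3, without the operators.

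In section 2 we prove (i) and (ii), and in section 3 we prove (iii). The only outside result used there is the solvability of linear ordinary differential equations. Section 4 is not needed for Theorem 1.1. It shows that the same lemma gives the closedness of $\tau_k$ and the Hamiltonians of the higher flows.

## 2. Development map and the Schrödinger flow

We obtain the frame from one linear equation, and then study how it varies.

A *Schwartz family* is a smooth map $f(x,s)$, with $s$ in an open subset of $\mathbb R^d$, such that $f$ and all its partial derivatives decay rapidly in $x$, locally uniformly in $s$. These are the smooth families in $\mathcal S$. A family in $C_a$ is smooth if $\gamma_x$ is a Schwartz family. A map between the phase spaces is smooth if it preserves smooth families.

We use two standard facts.

- If $f_x$ is a Schwartz family and $f(\pm\infty,s)=0$, then $f$ is a Schwartz family.
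- If $N$ is a Schwartz family in $u(n)$, then each of the equations $g_x=Ng$ and $g_x=gN$ has a unique solution with $g(-\infty)=I$. The solution is unitary, $g_x$ is a Schwartz family, and $g_s(-\infty)=0$. (The Picard series converges and may be differentiated term by term.)

**2.1 Theorem.** *Statement (i) of Theorem 1.1 holds.*

PROOF. Let $N=-\operatorname{ad}(\gamma)^{-1}\gamma_x$ be the unique tangent field along $\gamma$ with $[N,\gamma]=\gamma_x$. It is Schwartz, because $\operatorname{ad}(y)^{-1}$ depends smoothly on the point $y$ of the compact manifold $M$.

If $g$ is a parallel frame, then $g_xg^{-1}$ is tangent and $[g_xg^{-1},\gamma]=\gamma_x$. Hence
$$g_x=Ng,\qquad g(-\infty)=I, \tag{2.1}$$
which proves uniqueness. Conversely, the solution of (2.1) satisfies
$$(g^{-1}\gamma g)_x=g^{-1}(\gamma_x-[N,\gamma])g=0 .$$
So $g^{-1}\gamma g=a$, and $g^{-1}g_x=g^{-1}Ng$ belongs to $\mathcal S$.

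Given $u\in\mathcal S$, the frame of any preimage must solve $g_x=gu$ with $g(-\infty)=I$. This solution is indeed the parallel frame of the path $gag^{-1}\in C_a$. Thus $\Phi$ is bijective. Both constructions preserve smooth families. ∎

From now on $g$ is the parallel frame of $\gamma$, and $u=\Phi(\gamma)$. For any smooth $\xi:\mathbb R\to u(n)$,
$$(g\xi g^{-1})_x=g(\xi_x+[u,\xi])g^{-1},\qquad [g\xi g^{-1},\gamma]=g[\xi,a]g^{-1}. \tag{2.2}$$

Write $\delta$ for the derivative at $s=0$ along a smooth one-parameter family. The tangent vectors $\delta\gamma$ of $C_a$ are the tangent fields $v$ along $\gamma$ with $v(-\infty)=0$ and $v_x$ Schwartz. Indeed, such a field is the velocity of the family $e^{sY}\gamma e^{-sY}$, where $Y=-\operatorname{ad}(\gamma)^{-1}v$.

**2.2 Definition.** A smooth map $X:\mathbb R\to u(n)$ is a *generator* along $\gamma$ if $X(-\infty)=0$ and $X_x$ is tangent to $M$ along $\gamma$.

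**2.3 Lemma.**

(a) *A generator $X$ is determined by $X_x$. It is also determined by $[X,\gamma]$.*

(b) *For any variation of $\gamma$, the map $\Theta=\delta g\,g^{-1}$ is a generator, and*
$$[\Theta,\gamma]=\delta\gamma,\qquad \Theta_x=g\,\delta u\,g^{-1}. \tag{2.3}$$

*Consequently, for every generator $X$,*
$$[X,\gamma]=\delta\gamma\iff X=\Theta\iff X_x=g\,\delta u\,g^{-1}. \tag{2.4}$$

PROOF. (a) Let $Z$ be the difference of two generators. If $Z_x=0$, then $Z=Z(-\infty)=0$. If $[Z,\gamma]=0$, then $Z$ is normal while $Z_x$ is tangent. So $|Z|$ is constant, and again $Z=0$.

(b) Varying $\gamma=gag^{-1}$ gives the first formula. Varying $g_x=gu$ gives
$$\Theta_x=(\delta g\,u+g\,\delta u)g^{-1}-\delta g\,u\,g^{-1}=g\,\delta u\,g^{-1},$$
which is tangent. Finally, $\delta g(-\infty)=0$. ∎

The two evolution equations are the two ends of (2.4).

**2.4 Theorem.** *Statement (ii) of Theorem 1.1 holds.*

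PROOF. Take the matrix
$$Q=\begin{pmatrix}-iqq^*&iq_x\\ iq_x^*&iq^*q\end{pmatrix}$$
from the usual Lax pair of the MNLS. Block multiplication gives
$$[Q,a]=u_x,\qquad Q_x+[u,Q]=\begin{pmatrix}0&r\\-r^*&0\end{pmatrix},\qquad r=i(q_{xx}+2qq^*q).$$
By (2.2), $X=gQg^{-1}$ is a generator, and the MNLS says that $X_x=gu_tg^{-1}$.

Since $\operatorname{ad}(a)^2=-1$ on $u(n)_a^\perp$, we have $[\gamma,\gamma_x]=g[a,[u,a]]g^{-1}=gug^{-1}$. Differentiating gives
$$[\gamma,\gamma_{xx}]=gu_xg^{-1}=[X,\gamma].$$
So the GNLS says that $[X,\gamma]=\gamma_t$. Now apply (2.4) with $\delta=\partial_t$. ∎

## 3. Pull back of the symplectic structures

We recall the linear systems that define the two hierarchies, show that they are equivalent, and compare the integrands.

To a tangent vector $\delta u$ of $\mathcal S$, attach the following system for smooth maps $\xi_j:\mathbb R\to u(n)$, $j\in\mathbb Z$:
$$(\xi_j)_x+[u,\xi_j]=[\xi_{j-1},a],\qquad \xi_j(-\infty)=0,\qquad [\xi_{-1},a]=\delta u. \tag{3.1}$$
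To a tangent vector $\delta\gamma$ of $C_a$, attach the system
$$(X_j)_x=[X_{j-1},\gamma],\qquad X_j(-\infty)=0,\qquad [X_0,\gamma]=\delta\gamma. \tag{3.2}$$
These systems describe the infinitesimal coadjoint actions at $d_x+a\lambda+u$ and at $d_x+\gamma\lambda$. Proposition 3.2 will show that each has exactly one solution.

**3.1 Definition** ([TU], section 5). With $\xi_j$ and $X_j$ attached to the first argument, set
$$w_k(\delta_1u,\delta_2u)=\int_{-\infty}^{\infty}\langle\xi_{k-1},\delta_2u\rangle\,dx,\qquad 
\tau_k(\delta_1\gamma,\delta_2\gamma)=\int_{-\infty}^{\infty}\langle X_k,\delta_2\gamma\rangle\,dx .$$
Both arguments are required to be *admissible*, in the following sense.

- $\delta u$ is admissible for $w_k$ if $\xi_j(+\infty)=0$ for $\min(0,k)\le j<\max(0,k)$.
- $\delta\gamma$ is admissible for $\tau_k$ if $\delta\gamma(+\infty)=0$ and $X_j(+\infty)=0$ for $\min(0,k)<j\le\max(0,k)$.

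We keep the notation $w_k$ and $\tau_k$ for other vectors whenever the integrals converge.

**3.2 Proposition.** *Let $\delta u=d\Phi(\delta\gamma)$. The substitution $X_j=g\xi_jg^{-1}$ makes (3.1) and (3.2) equivalent. There is exactly one solution. It has $X_0=\Theta$, the derivative $(X_j)_x$ is Schwartz for $j\le0$, and every $X_j$ grows at most polynomially.*

PROOF. By (2.2) the two recursions correspond, and they make every $X_j$ a generator. The last condition of (3.1) becomes $(X_0)_x=g\,\delta u\,g^{-1}$. By (2.4), this condition and the last condition of (3.2) both say that $X_0=\Theta$. By Lemma 2.3(a) each term determines its two neighbors, so the solution is unique.

For existence, start from $X_0=\Theta$. If $(X_j)_x$ is a Schwartz tangent field, then it is itself a tangent vector of $C_a$. Let $X_{j-1}$ be the generator that Lemma 2.3(b) assigns to this vector. Its derivative is again Schwartz, so this defines all terms with $j<0$. For $j>0$, put
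$$X_j(x)=\int_{-\infty}^x[X_{j-1},\gamma]\,dy .$$
This step preserves rapid decay at $-\infty$ and polynomial growth at $+\infty$. ∎

**3.3 Theorem.** *Let $\delta_1\gamma,\delta_2\gamma$ be any tangent vectors at $\gamma\in C_a$, and let $\delta_iu=d\Phi(\delta_i\gamma)$. Let $\xi_j$ and $X_j$ be attached to the first vector, and put $\Theta=\delta_2g\,g^{-1}$. Then for every integer $k$,*
$$\langle\xi_{k-1},\delta_2u\rangle-\langle X_{k-2},\delta_2\gamma\rangle=\langle X_{k-1},\Theta\rangle_x. \tag{3.3}$$
*If $\Theta(+\infty)=0$, then*
$$w_k(\delta_1u,\delta_2u)=\tau_{k-2}(\delta_1\gamma,\delta_2\gamma)\quad\text{for all }k .$$
*In particular, statement (iii) of Theorem 1.1 holds.*

PROOF. By the product rule, (3.2), (2.3) and the invariance of the inner product,
$$\begin{aligned}
\langle X_{k-1},\Theta\rangle_x
&=\langle X_{k-1},g\,\delta_2u\,g^{-1}\rangle+\langle[X_{k-2},\gamma],\Theta\rangle\\
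&=\langle\xi_{k-1},\delta_2u\rangle-\langle X_{k-2},[\Theta,\gamma]\rangle .
\end{aligned}$$
Since $[\Theta,\gamma]=\delta_2\gamma$, this is (3.3).

If $\Theta(+\infty)=0$, then $\Theta$ and $\delta_2\gamma$ are Schwartz. So every term of (3.3) is integrable, and the right side has integral zero.

Finally, $\Theta$ is the term of index zero in the sequence attached to $\delta_2\gamma$. Its vanishing at $+\infty$ is one of the constraints for $w_k$ when $k\ge1$, and one of the constraints for $\tau_{k-2}$ when $k\le1$. This proves (iii). ∎

The proof of Theorem 1.1 is now complete.

**3.4 Remark.** The condition $\Theta(+\infty)=0$ says that the second variation fixes $g(+\infty)$ to first order. It cannot be omitted. For $k=1$ and $\delta_1=\delta_2$, formula (3.3) gives
$$w_1(\delta u,\delta u)-\tau_{-1}(\delta\gamma,\delta\gamma)=|\Theta(+\infty)|^2 .$$
At $u=0$ we have $\Theta(+\infty)=\int\delta u\,dx$, which need not vanish.

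**3.5 Remark.** To compare conventions, let $\xi^\perp$ denote the component of $\xi$ in $u(n)_a^\perp$. When $g\xi g^{-1}$ is a generator, the operator $P_u$ of [TU] sends $\xi^\perp$ to $\xi_x+[u,\xi]$. So (3.1) gives
$$\xi_{k-1}^\perp=\bigl(-\operatorname{ad}(a)^{-1}P_u\bigr)^{-k}\bigl(-\operatorname{ad}(a)^{-1}\bigr)\delta u .$$
The tangent part of $X_k$ is given by the same formula with $\gamma,L_\gamma,\delta\gamma$ in place of $a,P_u,\delta u$. Hence Definition 3.1 gives the forms in Theorems 5.1 and 5.2 of [TU]. The only difference is that we pair with $-\operatorname{tr}$ instead of $\operatorname{tr}$, which changes both hierarchies by the same sign.

## 4. Closedness and higher Hamiltonians

In [TU] the forms $\tau_k$ inherit their closedness from coadjoint orbits. We check it directly by a Maurer–Cartan argument, of the kind familiar from two-forms built out of wave functions (cf. [KP]). We then treat the higher flows.

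**4.1 Proposition.**

(a) *The form $\tau_k$ is skew on admissible vectors.*

(b) *It is closed on every smooth family whose velocities are admissible.*

(c) *If $\tau_k(\delta\gamma,v)=0$ for all compactly supported tangent fields $v$, then $\delta\gamma=0$.*

PROOF. Attach to $\delta\gamma$ the formal series
$$Z=\sum_{j>0}X_j\lambda^j\quad\text{if }k>0,\qquad Z=-\sum_{j\le0}X_j\lambda^j\quad\text{if }k\le0 .$$
With $D=d_x+\lambda\operatorname{ad}(\gamma)$, system (3.2) gives $DZ=\lambda\,\delta\gamma$. For a scalar series $f$, let $\{f\}$ be the integral over $\mathbb R$ of its coefficient of $\lambda^{k+1}$, taken with a minus sign if $k\le0$. Then
$$\tau_k(\delta_1\gamma,\delta_2\gamma)=\{\langle Z^1,DZ^2\rangle\}.$$

In a product of two or three series $Z^i$, the coefficient of $\lambda^{k+1}$ involves only terms with $\min(0,k)<j\le\max(0,k)$. For admissible vectors these terms are Schwartz. This follows from Proposition 3.2 when $k<0$, and by induction from $(X_1)_x=\delta\gamma$ when $k>0$.

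(a) The sum $\tau_k(\delta_1\gamma,\delta_2\gamma)+\tau_k(\delta_2\gamma,\delta_1\gamma)$ equals $\{\langle Z^1,Z^2\rangle_x\}$, which is zero.

(b) Let $Z^i$ be attached to $\partial_i\gamma=\partial\gamma/\partial s_i$. By the construction in Proposition 3.2, its coefficients are smooth in $s$. Their $s$-derivatives vanish at $-\infty$ and grow at most polynomially, locally uniformly in $s$. Since $\partial_i\gamma$ is a Schwartz family, we may differentiate under the integral sign.

Differentiating $DZ^2=\lambda\,\partial_2\gamma$ gives
$$D\,\partial_1Z^2=\lambda\,\partial_1\partial_2\gamma-[DZ^1,Z^2].$$
Hence $K=\partial_1Z^2-\partial_2Z^1+[Z^1,Z^2]$ satisfies $DK=0$. The coefficients of $K$ are therefore generators obeying the recursion in (3.2). Some of them are zero, because $K$ is a one-sided series. So $K=0$ by Lemma 2.3(a).

Now use (a) and sum cyclically over $1,2,3$. The second derivatives of $\gamma$ cancel, leaving
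$$\begin{aligned}
2\,d\tau_k(\partial_1,\partial_2,\partial_3)
&=\sum_{\rm cyc}\{\langle\partial_1Z^2-\partial_2Z^1,DZ^3\rangle\}\\
&=-\sum_{\rm cyc}\{\langle[Z^1,Z^2],DZ^3\rangle\}
=-\{\langle[Z^1,Z^2],Z^3\rangle_x\}=0 .
\end{aligned}$$

(c) The hypothesis says that $X_k$ is normal. By Lemma 2.3(a), $X_k$ vanishes, and then so does every $X_j$. Thus $\delta\gamma=[X_0,\gamma]=0$. ∎

**4.2 Remark.** In [TU] the domain of $\tau_k$ is described using the coadjoint orbit through the constant path. We have instead imposed the resulting linear constraints at every $\gamma$, which covers more paths. For example, when $k=1$ that orbit requires $\int(\gamma-a)\,dx=0$. Since $|\gamma-a|^2=-2\langle\gamma-a,a\rangle$, this forces $\gamma\equiv a$.

At a general path, the test fields in (c) cannot be restricted to admissible ones. If $\gamma(+\infty)=a$, then $\gamma_x$ is admissible for $\tau_1$, with $X_1=\gamma-a$. For every admissible $v$ we then have $\tau_1(\gamma_x,v)=-\langle a,\int v\,dx\rangle=0$.

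For the higher flows we quote the standard description of the $u(n)$-hierarchy ([Sa], [TU1]). For $u\in\mathcal S$ there are Schwartz maps $Q_1=u,Q_2,Q_3,\dots$ into $u(n)$, and there are functionals $F_0,F_1,\dots$ on $\mathcal S$, such that
$$(Q_j)_x+[u,Q_j]=[Q_{j+1},a],\qquad dF_j(\delta u)=\int_{-\infty}^\infty\langle Q_{j+1},\delta u\rangle\,dx .$$
The $j$-th flow is $u_t=[Q_{j+1},a]$.

**4.3 Corollary** ([TU], Corollaries 4.2 and 4.3). *The Hamiltonian flow of $F_j\circ\Phi$ for $\tau_0$ is $\gamma_t=g[Q_{j+2},a]g^{-1}$. It corresponds under $\Phi$ to the $(j+2)$-th flow.*

PROOF. The maps $Y_j=gQ_jg^{-1}$ are Schwartz generators with $(Y_j)_x=[Y_{j+1},\gamma]$. As in (3.3),
$$\langle Y_{j+1},\Theta\rangle_x=\langle Q_{j+1},\delta u\rangle-\langle Y_{j+2},\delta\gamma\rangle .$$
Since $\Theta$ is bounded, integration gives
$$d(F_j\circ\Phi)(\delta\gamma)=\int_{-\infty}^\infty\langle Y_{j+2},\delta\gamma\rangle\,dx=\tau_0([Y_{j+2},\gamma],\delta\gamma).$$
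By (2.4), the equation $\gamma_t=[Y_{j+2},\gamma]$ holds if and only if $u_t=[Q_{j+3},a]$. ∎
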